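\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Real}{Re}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The order of the torsion homology]{The order of the torsion homology of congruence hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

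\begin{abstract}
For a closed arithmetic hyperbolic 3-manifold and a strongly acyclic lattice $L$ of gap at least one, we give an asymptotic formula for the order of $H_1(\Gamma_0(\p),L)$ itself, valid for almost all primes $\p$. The order is an exponential of the volume times an Euler product over closed geodesics, and the second factor has a limiting distribution. For every strongly acyclic weight we also show that the logarithm of the analytic torsion with nebentypus differs from its $L^2$-prediction by $O(N\p^{\eps})$ in mean square. The proofs combine the trace formula with the large sieve.
\end{abstract}
\maketitle

\section{Introduction}

Let $X=\Gamma\backslash\mathbb H^3$ be a closed arithmetic hyperbolic 3-manifold and let $L$ be a lattice in a representation of $\Gamma$. For many $L$ the homology of every congruence subgroup with coefficients in $L$ is finite, and its order is an analogue of a class number. Our purpose is to determine this order up to a factor $1+o(1)$ as the level grows.

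We begin with what is known. The theorem of Cheeger and M\"uller \cite{Ch,M1} expresses such orders by the analytic torsion. M\"uller \cite{M2} wrote the torsion of the symmetric powers of the holonomy as an exponential of the volume times special values of Ruelle zeta functions. On manifolds with cusps this was done by Menal-Ferrer and Porti \cite{MP} for the Reidemeister torsion and by Pfaff \cite{P1} for the analytic torsion. In these formulas the manifold is fixed and the weight varies, but the application announced in \cite{P1} is to a fixed weight and a growing level. In that direction Bergeron and Venkatesh \cite{BV} proved, for strongly acyclic $L$, that the logarithm of the order is $(c(L)+o(1))$ times the volume; see also \cite{ABB}. Non-compact quotients are studied in \cite{P2,Ra,MR,Be}. The theorem of Bergeron and Venkatesh corresponds to the Brauer--Siegel theorem, and it leaves the order undetermined by an unbounded factor. We prove counterparts of two finer facts about quadratic fields: the approximation of the class number by a short Euler product, and the distribution theorem of Chowla and Erd\H os \cite{CE,GS}.

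The setting is as follows. Let $F$ be a number field with exactly one complex place and let $D$ be a quaternion division algebra over $F$, ramified at all real places. Let $\Gamma\subset\SL_2(\C)$ be a torsion free subgroup of finite index in the group of norm one elements of a maximal order $\OO_D$. For all but finitely many primes $\p$ of $F$, reduction maps $\Gamma$ onto $\SL_2(\F_\p)$. Only these primes will be considered. We let $\Gamma_0(\p)$ be the stabilizer of a point of $\mathbb P^1(\F_\p)$ and put $X_\p:=\Gamma_0(\p)\backslash\mathbb H^3$, so that $\vol(X_\p)=(N\p+1)\vol(X)$.

For integers $k\neq l$, $k,l\ge0$, let $V_{k,l}:=\Sym^k\C^2\otimes\overline{\Sym^l\C^2}$ and
\begin{equation}\label{as}
a:=\frac{k+l+2}{2},\qquad s:=\frac{|k-l|}{2},\qquad
c(k,l):=\frac1{2\pi}\Bigl(as(a-s)+\frac{a^3-s^3}{3}\Bigr).
\end{equation}
Let $L\ne0$ be a $\Gamma$-module, free of finite rank over $\Z$, such that
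\[
L\otimes\C\cong\bigoplus_i V_{k_i,l_i}\otimes U_i,\qquad k_i\neq l_i,
\]
with unitary representations $U_i$ of $\Gamma$. The strongly acyclic arithmetic modules of \cite{BV} are of this form. We put $c(L):=\sum_i c(k_i,l_i)\dim U_i$ and call $s(L):=\min_i|k_i-l_i|/2$ the \emph{gap} of $L$. The object of study is the number $r(\p)$ defined by
\begin{equation}\label{defr}
|H_1(\Gamma_0(\p),L)|=|H_1(\Gamma,L)|\,\exp\bigl(c(L)\vol(X)N\p+r(\p)\bigr).
\end{equation}
The results of \cite{BV,ABB} give $r(\p)=o(N\p)$.

All sums over $\gamma$ run over the non-trivial conjugacy classes of $\Gamma$. Let $\tau_\gamma$ be the trace of $\gamma$ and let $\lambda_\gamma=q_\gamma^{1/2}e^{i\alpha_\gamma}$ be its eigenvalue with $q_\gamma>1$. Then $\log q_\gamma$ is the length of the corresponding closed geodesic. Let $n_\gamma$ be the index of $\langle\gamma\rangle$ in the centralizer of $\gamma$. With $a,s$ as in \eqref{as} we set
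\begin{equation}\label{defw}
u_{k,l}(\gamma):=\frac{\cos(2s\alpha_\gamma)q_\gamma^{-a}-\cos(2a\alpha_\gamma)q_\gamma^{-s}}{n_\gamma|\tau_\gamma^2-4|},
\qquad w(\gamma):=\sum_i u_{k_i,l_i}(\gamma)\Real\tr U_i(\gamma).
\end{equation}
The field $E_\gamma:=F(\lambda_\gamma)$ is quadratic over $F$. We write $\chi_E$ for the character of a quadratic extension $E/F$, and $\chi_\gamma$ for $\chi_{E_\gamma}$. Thus $\chi_\gamma(\p)$ is the Legendre symbol of $\tau_\gamma^2-4$ if $\p\nmid 2(\tau_\gamma^2-4)$. The series
\[
b_E:=\sum_{E_\gamma=E}w(\gamma)
\]
will be seen to converge absolutely. Let $\mathcal G$ be the Galois group of the compositum of all quadratic extensions of $F$, with its Haar probability measure, and let $\xi_E:\mathcal G\to\{\pm1\}$ be the character of $E$. Finally let $\PP(x)$ be the set of primes with $x<N\p\le2x$. Our main result is the following.

\begin{thrm}\label{T1}
Assume that $s(L)\ge1$. Then for $\eps>0$, large $x$ and $2\le y\le\log x$ one has
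\begin{equation}\label{mean}
\frac1{\#\PP(x)}\sum_{\p\in\PP(x)}\Bigl|r(\p)-\sum_{q_\gamma\le y}w(\gamma)\chi_\gamma(\p)\Bigr|\ll y^{-1/2+\eps}.
\end{equation}
The series $Z:=\sum_E b_E\xi_E$ converges in $L^2(\mathcal G)$, and the distribution of $r(\p)$ over the primes with $N\p\le x$ converges to that of $Z$ as $x\to\infty$.
\end{thrm}

For example, let $F$ be imaginary quadratic and let $L$ be the adjoint lattice, which consists of the elements of trace zero in $\OO_D$. Then $L\otimes\C=V_{2,0}\oplus V_{0,2}$ and $s(L)=1$. Outside a set of primes of density zero we obtain
\[
|H_1(\Gamma_0(\p),L)|\sim|H_1(\Gamma,L)|\exp\Bigl(\frac{13}{3\pi}\vol(X)N\p\Bigr)
\prod_{q_\gamma\le\log N\p}e^{w(\gamma)\left(\frac{\tau_\gamma^2-4}{\p}\right)}.
\]
The Euler product cannot be replaced by a constant, and in this example it does not converge absolutely:

\begin{prop}\label{P1}
Assume that $s(L)\ge1$, that all $U_i$ are trivial and that all $k_i+l_i$ are even. Then infinitely many $b_E$ are non-zero. In particular $Z$ has positive variance. If $s(L)=1$, then $\sum_E|b_E|=\infty$.
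\end{prop}

For individual primes the size of $r(\p)$ is controlled as follows.

\begin{thrm}\label{T2}
For all primes $\p$ of sufficiently large norm one has
\[
r(\p)=\begin{cases}
\sum_E b_E\chi_E(\p)+O(N\p^{-1+\eps}),& s(L)\ge3/2,\\
O(\log\log N\p),& s(L)=1,\\
O(N\p^{1/2}),& s(L)=1/2.
\end{cases}
\]
In the first case the series converges absolutely.
\end{thrm}

At the smallest gap $1/2$ we can remove the power of $N\p$ by averaging over the nebentypus as well. A character $\eta$ of $\F_\p^\times$ defines a character of $\Gamma_0(\p)$ through the action on the fixed line. Let $\mathcal F(x)$ be the set of pairs $(\p,\eta)$ with $\p\in\PP(x)$ and $\eta\ne1$, and let $T$ denote the analytic torsion.

\begin{thrm}\label{T3}
For all $k\ne l$ and $\eps>0$ one has
\[
\frac1{\#\mathcal F(x)}\sum_{(\p,\eta)\in\mathcal F(x)}\bigl|\log T_{X_\p}(V_{k,l}\otimes\eta)+c(k,l)\vol(X_\p)\bigr|^2\ll x^\eps .
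\]
\end{thrm}

These results do not settle the central problem of the subject, which is the conjecture of Bergeron and Venkatesh for trivial coefficients. There the gap is zero, and our method gives nothing. We also do not treat manifolds with cusps, and we do not prove a limit law for $r(\p)$ when $s(L)=1/2$.

Let us describe the method. We first approximate the analytic torsion by a finite sum over closed geodesics, with an error which is uniform in a unitary twist. This is a smoothed form of the determinant formulas of Bunke and Olbrich \cite{BO} that are used in \cite{M2,P1}. For $s(L)\ge3/2$ the sum converges absolutely and little more is needed. The case $s(L)=1$ lies on the boundary of absolute convergence, as does the value $L(1,\chi)$. The spectral gap then controls only the geodesics with $q_\gamma$ larger than $N\p$, while the Chebotarev theorem reaches only those with $q_\gamma$ below a power of $\log N\p$. In between we group the geodesics by their quadratic fields and apply the large sieve to a high power of a sum over primes, a device which goes back to Linnik. Theorem \ref{T3} is of Barban--Davenport--Halberstam type. It rests on a coincidence of ranges: the gap $1/2$ allows truncation at $q_\gamma\asymp N\p^2$, which is exactly the limit of the additive large sieve. The integrality of traces was used in a related way by Luo and Sarnak \cite{LS} for spectral fluctuations of a fixed arithmetic surface. For fluctuations in random covers of surfaces see \cite{Mo}.

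Section \ref{S2} collects counting results for closed geodesics. In section \ref{S3} we prove the truncated formula for the analytic torsion and pass from it to homology. Section \ref{S4} contains the estimates for character sums. The results stated above are proved in section \ref{S5}. Implied constants may depend on $\Gamma$, $L$, $k$, $l$ and $\eps$, and on nothing else unless indicated.

\section{Closed geodesics on arithmetic 3-manifolds}\label{S2}

We regard $F$ as a subfield of $\C$. Each $\tau_\gamma$ is an integer of $F$, different from $\pm2$, whose real conjugates lie in $[-2,2]$. Since $X$ is closed, $q_\gamma$ is bounded away from $1$. Hence $|\tau_\gamma^2-4|\asymp q_\gamma$ and
\begin{equation}\label{wbound}
u_{k,l}(\gamma)\ll q_\gamma^{-1-s},\qquad w(\gamma)\ll q_\gamma^{-1-s(L)}.
\end{equation}
The conductor of $\chi_\gamma$ divides $\tau_\gamma^2-4$, so its norm is $O(q_\gamma^2)$.

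By the prime geodesic theorem there are asymptotically $Y^2/(2\log Y)$ classes with $q_\gamma\le Y$, almost all of them primitive. Their holonomy angles $2\alpha_\gamma$ are equidistributed modulo $2\pi$ \cite{SW}. In particular, for $Y\ge 9$,
\begin{equation}\label{pgt}
\sum_{q_\gamma\le Y}q_\gamma^{-3/2}\ll Y^{1/2},\qquad
\sum_{q_\gamma\le Y}q_\gamma^{-2}\ll\log\log Y,\qquad
\sum_{q_\gamma>Y}q_\gamma^{-5/2}\ll Y^{-1/2}.
\end{equation}
The next lemma uses arithmeticity. Lattice point counts of this kind go back to Sarnak and Xue \cite{SX}.

\begin{lem}\label{count}
Let $Y\ge1$ and $\mathcal T(Y):=\{\tau_\gamma:q_\gamma\le Y\}$.
\begin{enumerate}
\item For every non-zero ideal $\mathfrak a$ of $\OO_F$, the number of $\tau\in\mathcal T(Y)$ with $\tau\equiv\pm2\bmod\mathfrak a$ is $O(Y/N\mathfrak a)$. In particular $\#\mathcal T(Y)\ll Y$.
\item Each $\tau\in\mathcal T(Y)$ is the trace of $O(Y^{1+\eps})$ classes.
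\item For each $E$, the classes with $E_\gamma=E$ and $Y<q_\gamma\le2Y$ have $O(1)$ different traces, uniformly in $E$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A non-zero $z\in\mathfrak a$ whose real conjugates lie in $[-4,4]$ satisfies $|z|^2\gg N\mathfrak a$. For a fixed sign, the numbers $\tau\mp2$ are therefore at distance $\gg N\mathfrak a^{1/2}$ from each other and from $0$. They lie in a disc of radius $4Y^{1/2}$.

(2) Choose a basis $1,\mathbf i,\mathbf j,\mathbf{ij}$ of $D$ with $\mathbf{ij}=-\mathbf{ji}$ and $\mathbf i^2,\mathbf j^2\in\OO_F$. Choose an integer $m\geq1$ such that $m\OO_D$ lies in its $\OO_F$-span. Each class has a representative $\gamma$ whose axis passes within $\operatorname{diam}(X)$ of a fixed point of $\mathbb H^3$. Its coordinates are $O(Y^{1/2})$ at the complex place and $O(1)$ at the real places. Write
\[
m\gamma=m\tau/2+x_1\mathbf i+z\mathbf j,
\]
where $x_1\in\OO_F$ and $z$ is an integer of the field $F':=F(\mathbf i)$. There are $O(Y)$ choices for $x_1$. Since $\gamma$ has norm one, $\tau$ and $x_1$ determine $\nu:=N_{F'/F}(z)$. If $\nu=0$, then $z=0$. Otherwise the ideal $(z)$ divides $(\nu)$, which leaves $O(Y^\eps)$ choices. Each of these ideals has at most $O((\log 2Y)^{O(1)})$ generators all of whose conjugates are $O(Y^{1/2})$.

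(3) The number $\lambda_\gamma$ is a unit of $E$. Its conjugates other than $\lambda_\gamma^{\pm1}$ and $\bar\lambda_\gamma^{\pm1}$ have modulus one. So the quotient of two of the $\lambda_\gamma$ in question is an algebraic integer of degree at most $2[F:\Q]$ with all conjugates bounded by $\sqrt2$. There are finitely many such numbers.
\end{proof}

Let $f$ be any function on conjugacy classes with $f(\gamma)\ll q_\gamma^{-1-s}$. Lemma \ref{count} gives
\begin{equation}\label{window}
\sum_{\substack{E_\gamma=E\\ Y<q_\gamma\le2Y}}|f(\gamma)|\ll Y^{-s+\eps},
\end{equation}
and this sum is non-empty for only $O(Y)$ fields $E$. Thus the series defining $b_E$ converges absolutely. If $s(L)\ge1$, Minkowski's inequality applied to dyadic intervals gives
\begin{equation}\label{ltwo}
\Bigl(\sum_E\Bigl|\sum_{\substack{E_\gamma=E\\ y<q_\gamma\le y'}}w(\gamma)\Bigr|^2\Bigr)^{1/2}\ll y^{-1/2+\eps},\qquad 1\le y<y'\le\infty.
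\end{equation}

Write $\C[\mathbb P^1(\F_\p)]=\C\oplus\St_\p$. The representation $\St_\p$ of $\Gamma$ is unitary of dimension $N\p$.

\begin{lem}\label{stein}
There is $\kappa>0$ such that, for odd $\p$, no $\gamma\neq1$ with $q_\gamma\le\kappa N\p^2$ is scalar modulo $\p$. For such $\gamma$ one has $|\tr\St_\p(\gamma)|\le1$, and $\tr\St_\p(\gamma)=\chi_\gamma(\p)$ unless $\tau_\gamma\equiv\pm2\bmod\p$.
\end{lem}
\begin{proof}
If $\gamma\equiv\pm1\bmod\p$, then the reduced norm $2\mp\tau_\gamma$ of $\gamma\mp1$ lies in $\p^2$. Lemma \ref{count}(1) then forces $q_\gamma\gg N\p^2$. The fixed points on $\mathbb P^1(\F_\p)$ of a non-scalar matrix correspond to the distinct roots of its characteristic polynomial in $\F_\p$. This gives the rest.
\end{proof}

\section{A truncated formula for the analytic torsion}\label{S3}

Let $U$ be a finite-dimensional unitary representation of $\Gamma$. For $j\in\frac12\Z$, $j\ge0$, let $\nu_j$ be the representation of $\mathrm{SU}(2)$ of dimension $2j+1$, and put $\nu_{-1/2}:=0$. Let $\Omega$ be the Casimir element, normalized so that $-\Omega$ is the Laplacian on functions. Let $A_j$ be the operator $-\Omega$ on the locally homogeneous bundle of $\nu_j$ twisted by $U$. For $n\in\frac12\Z$, $n>0$, we define
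\[
\Theta_n(t):=\Tr e^{-t(A_n+n^2-1)}-\Tr e^{-t(A_{n-1}+n^2-1)}.
\]

On a unitary principal series representation containing $\nu_j$, the element $-\Omega$ acts by $\mu^2+1-n'^2$ with $\mu\in\R$ and $|n'|\le j$. On the complementary series and the trivial representation, which contain $\nu_j$ only for integral $j$, it acts by a non-negative number. Hence
\begin{equation}\label{pos}
A_j+n^2-1\ge0\qquad\text{if } n-j\in\Z_{\ge0}.
\end{equation}
We may therefore write $\Theta_n(t)=\sum_m\epsilon_m e^{-t\mu_m^2}$ with $\epsilon_m=\pm1$ and $\mu_m\ge0$. Up to an additive constant, $A_j$ is the Bochner Laplacian of a unitary connection. By Kato's inequality, $\Tr e^{-tA_j}\ll_j t^{-3/2}\dim U$ for $t\le1$. It follows that, uniformly in $U$,
\begin{equation}\label{weyl}
\sum_m(1+\mu_m)^{-4}\ll_n\dim U.
\end{equation}

Put $g_t(v):=(4\pi t)^{-1/2}e^{-v^2/4t}$ and $\hat g(\mu):=\int_\R g(v)e^{i\mu v}dv$, so that $\hat g_t(\mu)=e^{-t\mu^2}$. The Selberg trace formula for $\Theta_n(t)$, see \cite{BO,M2}, states that for $g=g_t$ one has
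\begin{equation}\label{trace}
\begin{split}
\sum_m\epsilon_m\hat g(\mu_m)={}&\frac{\vol(X)\dim U}{\pi}\bigl(n^2g(0)-g''(0)\bigr)\\
&+\sum_\gamma\frac{2\log q_\gamma\,\cos(2n\alpha_\gamma)\tr U(\gamma)}{n_\gamma|\tau_\gamma^2-4|}\,g(\log q_\gamma).
\end{split}
\end{equation}
The same identity holds for every even $g\in C_c^\infty(\R)$. Indeed, the difference of the two sides is a distribution $\Lambda$ such that $e^{-v^2/2}\Lambda$ is tempered. Differentiation in $t$ shows that $\Lambda$ annihilates all $v^{2j}e^{-v^2}$. So $e^{-v^2/2}\Lambda$ annihilates the even Hermite functions, whose span is dense in the even Schwartz functions.

Let $\Delta_p$ be the Hodge Laplacian on $p$-forms with values in $V_{k,l}\otimes U$, formed with the admissible metric. Kuga's formula, see \cite{M2}, gives $\Delta_p=-\Omega+a^2+s^2-1$. Only $\nu_j$ with $a-j\in\Z_{\ge0}$ occur in the bundles of forms. Hence $\Delta_p\ge s^2>0$ by \eqref{pos}, and $V_{k,l}\otimes U$ is acyclic. Its analytic torsion is
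\[
T_X(V_{k,l}\otimes U):=\prod_{p=0}^3(\det\Delta_p)^{(-1)^{p+1}p/2}.
\]
Fix a smooth function $\phi:\R\to[0,1]$ which equals $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$. Put $\phi_R(\gamma):=\phi(\log(q_\gamma/R))$.

\begin{prop}\label{trunc}
Uniformly in $R\ge e^2$ and in the unitary representation $U$,
\[
-\log T_X(V_{k,l}\otimes U)=c(k,l)\vol(X)\dim U+\sum_\gamma\phi_R(\gamma)u_{k,l}(\gamma)\tr U(\gamma)+O(R^{-s}\dim U).
\]
\end{prop}
\begin{proof}
On $\operatorname{diag}(z,z^{-1})\in\mathrm{SU}(2)$, the virtual representation $\sum_p(-1)^pp\,\Lambda^p\nu_1$ has character $(z-z^{-1})^2$. Its product with $V_{k,l}$ has character $z^{2a}+z^{-2a}-z^{2s}-z^{-2s}$, and so equals $(\nu_a-\nu_{a-1})-(\nu_s-\nu_{s-1})$. Therefore $\sum_p(-1)^pp\Tr e^{-t\Delta_p}=e^{-ts^2}\Theta_a(t)-e^{-ta^2}\Theta_s(t)$, and
\begin{equation}\label{JJ}
2\log T_X(V_{k,l}\otimes U)=J(a,s)-J(s,a),
\end{equation}
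where
\[
J(n,\sigma):=\frac{d}{dz}\Big|_{z=0}\frac1{\Gamma(z)}\int_0^\infty t^{z-1}e^{-t\sigma^2}\Theta_n(t)\,dt.
\]
We insert \eqref{trace}. The first term on its right hand side is $\vol(X)\dim U/\pi$ times $(4\pi t)^{-1/2}(n^2+1/2t)$. It contributes
\[
-\frac{\vol(X)\dim U}{\pi}\Bigl(n^2\sigma-\frac{\sigma^3}{3}\Bigr)
\]
to $J(n,\sigma)$. The second term decays exponentially in $1/t$ as $t\to0$. It contributes its integral against $e^{-t\sigma^2}dt/t$.

To compute this integral let $\psi(v):=1-\phi(|v|-\log R)$. Write $g_t=g_t(1-\psi)+g_t\psi$, and use
\[
\int_0^\infty g_t(v)e^{-t\sigma^2}\frac{dt}t=\frac{e^{-\sigma|v|}}{|v|},\qquad v\ne0.
\]
The part $g_t(1-\psi)$ contributes the finite sum
\[
\sum_\gamma\phi_R(\gamma)\frac{2\cos(2n\alpha_\gamma)q_\gamma^{-\sigma}}{n_\gamma|\tau_\gamma^2-4|}\tr U(\gamma).
\]
The function $g_t\psi$ differs from $g_t$ by a function of compact support, so \eqref{trace} holds for it. It vanishes on $[-1,1]$. Its sum over $\gamma$ is thus equal to $\sum_m\epsilon_m\widehat{g_t\psi}(\mu_m)$.

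The $L^1$-norms of $g_t\psi$ and its first four derivatives are bounded for $t\ge1$ and exponentially small as $t\to0$. By \eqref{weyl} we may integrate term by term. The result is $\sum_m\epsilon_m\hat G(\mu_m)$, where $G(v):=\psi(v)e^{-\sigma|v|}/|v|$. Four integrations by parts give $\hat G(\mu)\ll R^{-\sigma}(1+|\mu|)^{-4}$. By \eqref{weyl} this part is $O(R^{-\sigma}\dim U)$. Since $a>s$, the proposition follows from \eqref{JJ}.
\end{proof}

We now pass to homology. For $\Gamma'\subset\Gamma$ of finite index, the groups $H_j(\Gamma',L)$ are finite by acyclicity, and $H_3(\Gamma',L)=0$. The representation on $L$ is unimodular. By M\"uller's theorem \cite{M1} its analytic and Reidemeister torsions agree, and so, as in \cite{Ch,BV},
\begin{equation}\label{CM}
T_{\Gamma'\backslash\mathbb H^3}(L\otimes\C)=\frac{|H_0(\Gamma',L)|\,|H_2(\Gamma',L)|}{|H_1(\Gamma',L)|}.
\end{equation}

\begin{lem}\label{ends}
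If $N\p$ is large, then $|H_j(\Gamma_0(\p),L)|=|H_j(\Gamma,L)|$ for $j=0,2$.
\end{lem}
\begin{proof}
The group $H_0(\Gamma',L)$ is dual to $\operatorname{Hom}(L,\Q/\Z)^{\Gamma'}$. Poincar\'e duality and acyclicity give $H_2(\Gamma',L)\cong H^1(\Gamma',L)\cong(L\otimes\Q/\Z)^{\Gamma'}$. So let $B$ be a $\Gamma$-module which is isomorphic to $(\Q/\Z)^d$ as a group. It suffices to show that $B^{\Gamma_0(\p)}=B^\Gamma$ when $N\p$ is large in terms of $d$.

An element of $B^{\Gamma_0(\p)}$ generates a finite submodule $W$ which is a quotient of $\Z[\mathbb P^1(\F_\p)]$. Each composition factor of $W$ has dimension at most $d$ over some prime field $\F_\ell$, and is a composition factor of $\F_\ell[\mathbb P^1(\F_\p)]$.

The non-trivial composition factors of the latter module have dimension at least $(N\p-1)/2$. If $\p\mid\ell$, the only one is the Steinberg module. If $\p\nmid\ell$, each of them contains, over $\bar\F_\ell$, a non-trivial character of the upper unipotent subgroup together with its conjugates under the diagonal torus. Hence all composition factors of $W$ are trivial. The perfect group $\PSL_2(\F_\p)$ then acts on $W$ through a solvable quotient, and so it acts trivially.
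\end{proof}

The torsion of $X_\p$ is the torsion of $X$ twisted by $\C\oplus\St_\p$. By \eqref{defr}, \eqref{CM} and Lemma \ref{ends},
\[
c(L)\vol(X)N\p+r(\p)=-\sum_i\log T_X(V_{k_i,l_i}\otimes U_i\otimes\St_\p).
\]
We apply Proposition \ref{trunc} and take real parts. For large $N\p$ and all $R\ge e^2$ this gives
\begin{equation}\label{rform}
r(\p)=\sum_\gamma\phi_R(\gamma)w(\gamma)\tr\St_\p(\gamma)+O(N\p\,R^{-s(L)}).
\end{equation}

\begin{prop}\label{rchi}
If $s(L)\ge1$, $N\p$ is large and $\kappa N\p^2/4\le R\le\kappa N\p^2$, then
\[
r(\p)=\sum_\gamma\phi_R(\gamma)w(\gamma)\chi_\gamma(\p)+O(N\p^{-1+\eps}).
\]
\end{prop}
\begin{proof}
The error in \eqref{rform} is $O(N\p^{-1})$. By Lemma \ref{stein}, replacing $\tr\St_\p(\gamma)$ by $\chi_\gamma(\p)$ changes only the terms with $\tau_\gamma\equiv\pm2\bmod\p$, and changes each by at most $2|w(\gamma)|$. By Lemma \ref{count} and \eqref{wbound}, those with $Y<q_\gamma\le2Y$ contribute $O((Y/N\p)\,Y^{1+\eps}\,Y^{-2})$. We sum over dyadic $Y\le R$.
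\end{proof}

\section{Character sums}\label{S4}

We need two large sieve inequalities. Both are of a standard type, compare \cite{Hu} and \cite[Chapter 7]{IK}, and the forms required here have short proofs.

\begin{lem}\label{ls1}
Let $\mathcal E$ be a set of at most $Q$ quadratic extensions of $F$ whose conductors have norm at most $Q$. If $H\ge Q^4$, then for all complex numbers $c_\n$,
\[
\sum_{E\in\mathcal E}\Bigl|\sum_{N\n\le H}c_\n\chi_E(\n)\Bigr|^2\ll H\sum_\n|c_\n|^2.
\]
\end{lem}
\begin{proof}
Let $S(E,E'):=\sum_\n e^{-N\n/H}\chi_E(\n)\chi_{E'}(\n)$. Clearly $S(E,E)\ll H$. For $E\ne E'$ the product $\chi_E\chi_{E'}$ is a non-principal character to a modulus of norm at most $Q^2$. Its $L$-function is entire, and is $O(Q(1+|v|)^{O(1)})$ at $1/2+iv$ by the convexity bound. Mellin inversion gives $S(E,E')\ll QH^{1/2}$. Hence for all $d_E\in\C$,
\[
\sum_{N\n\le H}\Bigl|\sum_E d_E\chi_E(\n)\Bigr|^2\ll(H+Q^2H^{1/2})\sum_E|d_E|^2 .
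\]
This is the dual of the assertion.
\end{proof}

The next proposition handles the geodesics of intermediate length.

\begin{prop}\label{middle}
Let $f(\gamma)\ll q_\gamma^{-2}$, let $x$ be large and let $1\le Y\le\kappa x^2$. Then
\[
\sum_{\p\in\PP(x)}\Bigl|\sum_{Y<q_\gamma\le2Y}f(\gamma)\chi_\gamma(\p)\Bigr|\ll xY^{-1/50}.
\]
\end{prop}
\begin{proof}
Let $\mathcal E$ be the set of fields $E_\gamma$ which occur. It has $O(Y)$ elements, and their conductors have norm $O(x^4)$. The inner sum is $\sum_{E\in\mathcal E}\beta_E\chi_E(\p)$, where $\beta_E\ll Y^{-1+\eps}$ by \eqref{window}. For suitable numbers $\zeta_\p$ of modulus one the left hand side equals
\[
\sum_{E\in\mathcal E}\beta_EP(E),\qquad P(E):=\sum_{\p\in\PP(x)}\zeta_\p\chi_E(\p).
\]
Now $P(E)^{20}=\sum_{N\n\le(2x)^{20}}c_\n\chi_E(\n)$, where the $c_\n$ do not depend on $E$ and $|c_\n|\le20!$. For large $x$, Lemma \ref{ls1} applies with $Q\asymp x^4$ and $H=(2x)^{20}$. It gives $\sum_{E\in\mathcal E}|P(E)|^{40}\ll x^{40}$. By H\"older's inequality,
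\[
\sum_{E\in\mathcal E}|\beta_EP(E)|\ll Y^{-1+\eps}\,Y^{39/40}\,x\ll xY^{-1/50}.\qedhere
\]
\end{proof}

\begin{lem}\label{ls2}
For $\p\in\PP(x)$ let $\psi$ run over the non-trivial characters of the additive group $\OO_F/\p$. Then for all complex numbers $c_\tau$,
\[
\sum_{\p\in\PP(x)}\sum_{\psi}\Bigl|\sum_{\tau\in\mathcal T(\kappa x^2)}c_\tau\psi(\tau)\Bigr|^2\ll x^2\sum_\tau|c_\tau|^2.
\]
\end{lem}
\begin{proof}
Let $\mathfrak d$ be the different of $F$. Each $\psi$ has the form $\psi(\tau)=\exp(2\pi i\Tr_{F/\Q}(\beta\tau))$ with $\beta\in(\p\mathfrak d)^{-1}$, $\beta\notin\mathfrak d^{-1}$. If $\psi\neq\psi'$, for the same prime or for different primes, then every element of $\beta-\beta'+\mathfrak d^{-1}$ is a non-zero element of $(\p\p'\mathfrak d)^{-1}$. Its norm is therefore at least $(4x^2N\mathfrak d)^{-1}$ in absolute value.

Fix a small $\delta>0$. Choose a Schwartz function $h\ge0$ on $F\otimes\R$ with $h\ge1$ on $\mathcal T(\kappa x^2)$ and $\int h\ll x^2$, whose Fourier transform is supported where the complex coordinate is at most $\delta/x$ and the real coordinates are at most $\delta$. Such an $h$ is obtained by dilating a fixed function in the complex coordinate. By Poisson summation, $\sum_{\tau\in\OO_F}h(\tau)\psi(\tau)\overline{\psi'(\tau)}$ vanishes for $\psi\ne\psi'$ and is $O(x^2)$ for $\psi=\psi'$. This proves the dual inequality.
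\end{proof}

\section{Proof of the main results}\label{S5}

\begin{proof}[Proof of Theorem \ref{T2}]
If $s(L)=1/2$, take $R=N\p$ in \eqref{rform}. Lemma \ref{stein}, \eqref{wbound} and \eqref{pgt} give $r(\p)\ll N\p^{1/2}$. If $s(L)\ge1$, take $R=\kappa N\p^2$ in Proposition \ref{rchi}. For $s(L)=1$ the sum is $O(\log\log N\p)$ by \eqref{pgt}. For $s(L)\ge3/2$ the series $\sum_\gamma|w(\gamma)|$ converges, and removing the cutoff $\phi_R$ costs $O(R^{-1/2})=O(N\p^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $R:=\kappa x^2$ and $Y_0:=(\log x)^{100}$. For large $x$ one has $\phi_R(\gamma)=1$ whenever $q_\gamma\le Y_0$. By Proposition \ref{rchi}, for $\p\in\PP(x)$,
\[
r(\p)-\sum_{q_\gamma\le y}w(\gamma)\chi_\gamma(\p)=S_1(\p)+S_2(\p)+O(x^{-1+\eps}),
\]
where
\[
S_1(\p):=\sum_{y<q_\gamma\le Y_0}w(\gamma)\chi_\gamma(\p),\qquad
S_2(\p):=\sum_{q_\gamma>Y_0}\phi_R(\gamma)w(\gamma)\chi_\gamma(\p).
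\]
We apply Proposition \ref{middle} to $f=\phi_Rw$ and $Y=2^jY_0\le R$, and sum over $j$. Since $\#\PP(x)\asymp x/\log x$, the mean of $|S_2|$ over $\PP(x)$ is $O(Y_0^{-1/50}\log x)=O(1/\log x)$.

For $S_1$ we use the Siegel--Walfisz theorem for number fields \cite{Go}. For every fixed $A$ it gives
\[
\sum_{\p\in\PP(x)}\chi_E(\p)\ll_A x(\log x)^{-A},
\]
uniformly for quadratic extensions $E/F$ whose conductor has norm at most $(\log x)^A$. The conductors which occur in $S_1$ have norm $O(Y_0^2)$, so no prime of $\PP(x)$ divides them. If $E\ne E'$, then $\chi_E\chi_{E'}$ agrees on $\PP(x)$ with the character of the third quadratic subfield of $EE'$. Moreover $\sum_{q_\gamma\le Y_0}|w(\gamma)|\ll\log\log Y_0$. We expand the square and use \eqref{ltwo} for the diagonal terms. This gives
\[
\frac1{\#\PP(x)}\sum_{\p\in\PP(x)}|S_1(\p)|^2\ll y^{-1+2\eps}+(\log x)^{-2}.
\]
As $y\le\log x$, the estimate \eqref{mean} follows.

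The characters $\xi_E$ are orthonormal. By \eqref{ltwo} the series $Z$ converges in $L^2(\mathcal G)$, and the functions $Z_y:=\sum_{q_\gamma\le y}w(\gamma)\xi_{E_\gamma}$ satisfy $\|Z-Z_y\|_2\ll y^{-1/2+\eps}$. For fixed $y$, the Chebotarev theorem shows that the distribution of $\sum_{q_\gamma\le y}w(\gamma)\chi_\gamma(\p)$ over $\PP(x)$ converges to that of $Z_y$. So for every bounded Lipschitz function $h$,
\[
\limsup_{x\to\infty}\Bigl|\frac1{\#\PP(x)}\sum_{\p\in\PP(x)}h(r(\p))-\int_{\mathcal G}h(Z)\Bigr|\ll_h y^{-1/2+\eps}.
\]
We let $y\to\infty$. A dyadic decomposition gives the statement for the primes with $N\p\le x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Write $s=s(L)$. By the parity assumption, $w(\gamma)$ does not depend on the sign of $\lambda_\gamma$. For primitive $\gamma$, \eqref{defw} gives
\[
w(\gamma)=-q_\gamma^{-1-s}\bigl(\Phi(\alpha_\gamma)+O(q_\gamma^{-1})\bigr),\qquad
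\Phi(\alpha):=\sum_{|k_i-l_i|=2s}\cos((k_i+l_i+2)\alpha).
\]
Here $\Phi$ is a continuous function of the holonomy angle $2\alpha$, and $\Phi(0)\ge1$. Let $Y$ be a large power of $2$. By the equidistribution of holonomy, there are $\gg Y^2/\log Y$ primitive classes with $Y<q_\gamma\le2Y$ and $|w(\gamma)|\gg Y^{-1-s}$. We call them good.

The units of $E_\gamma$ of relative norm one have modulus one above every real place of $F$, so they form a group of rank one. Except for finitely many fields, this group is $\{\pm\omega^n:n\in\Z\}$ with $|\omega|>1$. By Lemma \ref{count}, the exceptional fields account for $O(Y^{1+\eps})$ good classes.

Suppose next that $\lambda_\gamma=\pm\omega^n$ with $n\ge2$. Then $\omega+\omega^{-1}\in\OO_F$ is $O(Y^{1/4})$ at the complex place and bounded at the real places. This leaves $O(Y^{1/2})$ fields, and hence $O(Y^{3/2+\eps})$ good classes. We discard both kinds. There remain $\gg Y^2/\log Y$ good classes, all with $\lambda_\gamma=\pm\omega$.

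Let $\mathcal E_Y$ be the set of their fields, so that $\#\mathcal E_Y\ll Y$. For $E\in\mathcal E_Y$, all classes with $\lambda_\gamma=\pm\omega$ are primitive and have the same weight $w(\gamma)$. The other classes with $E_\gamma=E$ have $q_\gamma>Y^2$. By \eqref{window} they contribute $O(Y^{-2s+\eps})$ to $b_E$. Therefore
\[
\sum_{E\in\mathcal E_Y}|b_E|\ge c\,\frac{Y^{1-s}}{\log Y}-O(Y^{1-2s+\eps})\gg\frac{Y^{1-s}}{\log Y}
\]
with some $c>0$. The sets $\mathcal E_Y$ are pairwise disjoint, since $E$ determines $|\omega|$. Thus infinitely many $b_E$ are non-zero, and $\sum_E|b_E|$ diverges if $s=1$. Finally, $Z$ has mean zero and variance $\sum_Eb_E^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $U_\eta$ be the representation of $\Gamma$ induced from $\eta$. It is unitary of dimension $N\p+1$, and $T_{X_\p}(V_{k,l}\otimes\eta)=T_X(V_{k,l}\otimes U_\eta)$. We apply Proposition \ref{trunc} with $R=\kappa x^2$. Since $s\ge1/2$, the error term is $O(1)$.

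By Lemma \ref{stein}, no $\gamma$ with $\phi_R(\gamma)\ne0$ is scalar modulo $\p$. For such $\gamma$,
\[
\tr U_\eta(\gamma)=\sum_{z\in\F_\p^\times,\ z+z^{-1}\equiv\tau_\gamma}\eta(z).
\]
Put $c_\tau:=\sum_{\tau_\gamma=\tau}\phi_R(\gamma)u_{k,l}(\gamma)$. For $v\in\F_\p$ put $C(v):=\sum_{\tau\equiv v}c_\tau$, and let $C_0$ be the mean of $C$ over $\F_\p$. For $\eta\ne1$ the sum over $\gamma$ in Proposition \ref{trunc} is
\[
S(\p,\eta):=\sum_{z\in\F_\p^\times}\eta(z)\bigl(C(z+z^{-1})-C_0\bigr).
\]
The map $z\mapsto z+z^{-1}$ is at most two-to-one. Parseval's identity, first on $\F_\p^\times$ and then on $\F_\p$, gives
\[
\sum_{\eta\ne1}|S(\p,\eta)|^2\le2N\p\sum_{v\in\F_\p}|C(v)-C_0|^2=2\sum_{\psi\ne1}\Bigl|\sum_\tau c_\tau\psi(\tau)\Bigr|^2.
\]
By Lemma \ref{ls2}, the sum of these expressions over $\p\in\PP(x)$ is $O(x^2\sum_\tau|c_\tau|^2)$.

By Lemma \ref{count} and \eqref{wbound}, the classes with $Y<q_\gamma\le2Y$ have $O(Y)$ traces, and for each of these $c_\tau\ll Y^{-1/2+\eps}$. Hence $\sum_\tau|c_\tau|^2\ll R^{3\eps}$. Since $\#\mathcal F(x)\asymp x^2/\log x$ and $\eps$ is arbitrary, the theorem follows.
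\end{proof}

\end{document}
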